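\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PR}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\dif}{\mathrm d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

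\title{A Metric for Sampling Convergence at Every Rate:\\ Multigraphexes and Weighted Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a sequence of networks is sampling convergent, for arbitrary real edge weights, sampling rates and centerings, and with no moment, sparsity or rank assumption. Convergence holds if and only if the sequence is Cauchy in an explicit deterministic metric. This metric compares reweighted adjacency matrices in operator norm, together with the L\'evy exponents of the vectors in their ranges. We identify its relatively compact sets, and prove that two limits generate the same samples only if they are related by measure-preserving maps and isometries. For integer weights this gives a metric and an identifiability theorem for multigraphexes, answering a question of Borgs, Chayes, Dhara and Sen. At higher sampling rates the theory separates scale-free graphs whose graphex limits coincide.
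\end{abstract}

\noindent{\small\emph{MSC:} Primary 60C05, 05C80; secondary 60F05, 60G09, 60G51.\\
\emph{Keywords:} graphexes, sampling convergence, weighted graphs, identifiability, L\'evy processes.}

\section{Introduction}

\subsection{Aims and informal overview}
A basic question of graph limit theory is which large networks can be told apart by sampling. For dense graphs the answer is complete. Samples converge exactly when the graphs are Cauchy in the cut metric \cite{BCLSV08}, the limits form a compact space \cite{LS07}, and a limit is unique up to measure-preserving maps \cite{BCL10}. For sparse graphs, Borgs, Chayes, Cohn and Veitch \cite{BCCV} introduced \emph{sampling convergence}, whose limits are graphexes. Borgs, Chayes, Cohn and Lov\'asz \cite{BCCL} built the corresponding metric theory for simple graphs.

Borgs, Chayes, Dhara and Sen \cite{BCDS} extended sampling convergence to multigraphs. For three random models of rank one, they reduced it to the convergence of a L\'evy process and so obtained necessary and sufficient conditions. For a model without this structure they obtained sufficient conditions. They also asked for a metric on multigraphexes.

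This sparse theory lives at a single sampling rate, at which a sample has $O(1)$ edges. At that rate a graph with a finite-mean power law looks like a perfect matching. To see more, one has to sample more vertices, and then center and rescale the edge counts. Edge weights become small real numbers, cancellations matter, and Gaussian fluctuations appear next to the Poissonian ones. We treat this general problem. Our contributions are the following.

\paragraph*{A criterion for convergence}
We define a metric on weighted graphs equipped with a sampling rate, and show that a sequence is sampling convergent if and only if it is Cauchy (Theorem~\ref{thm:main}). The theorem extends the reduction of \cite{BCDS} to all networks. After high degrees are damped, one needs convergence of the adjacency operators up to a change of orthonormal basis, and convergence of the L\'evy processes built from the vectors in their ranges.

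\paragraph*{Compactness and identifiability}
We give an explicit condition that is equivalent to tightness of the samples and to relative compactness (Theorem~\ref{thm:compact}). We also determine when two limit objects generate the same samples (Theorem~\ref{thm:ident}).

\paragraph*{Multigraphexes and scale-free graphs}
For integer weights we obtain a metric of the kind requested in \cite{BCDS} (Corollary~\ref{cor:multi}). We also characterize convergence to a L\'evy sheet (Corollary~\ref{cor:sheet}), and convergence of the standardized edge counts of an arbitrary sequence of simple graphs at all higher rates (Theorem~\ref{thm:dense}).

\subsection{Notation}
We write $\Lambda$ for Lebesgue measure on $\R_+$, and $A,B$ for bounded intervals. For a finite measure $S$ on $\R$, we let $|S|$ be its mass and $S(\chi)=\int\chi\,\dif S$. Put
\[
\tau(z)=\max\{-1,\min\{z,1\}\},\qquad
\psi_S(u)=\int\frac{\e^{\ri uz}-1-\ri u\tau(z)}{\tau(z)^2}\,S(\dif z),
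\]
where the integrand is $-u^2/2$ at $z=0$. Every infinitely divisible law has characteristic function $\exp(\ri bu+\psi_S(u))$ for a unique \emph{drift} $b$ and \emph{Khintchine measure} $S$. We call $b^2+|S|$ its \emph{size}. A L\'evy process or sheet \emph{with measure $S$} has independent increments, with exponent $\psi_S$ per unit length or area.

A \emph{test function} is a function $f=a\tau+\chi\tau^2$ with $a\in\R$ and $\chi$ bounded and continuous. It is a \emph{unit} test function if $|a|\le1$, $|\chi|\le1$ and $\chi$ is $1$-Lipschitz. Kernels are identified with integral operators, and $\|\cdot\|_\op$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms. The constants $c,C>0$ may change from line to line.

\subsection{Sampling convergence and L\'evy graphexes}

\paragraph*{Sampling convergence}
A \emph{weighted graph} is a finite symmetric real matrix $(a_{uv})$ with zero diagonal, together with real loop weights $(l_v)$.

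\begin{defn}[Sample]\label{def:sample}
Fix a weighted graph, a rate $p>0$ and centering constants $z,z'\in\R$. Let each vertex be drawn at the times of an independent Poisson process of rate $p$, and list the draws as pairs $(\theta_i,v_i)$ of times and vertices. The \emph{sample} is the pair of processes
\[
\xi(A\times B)=\sum_{\theta_i\in A,\ \theta_j\in B}a_{v_iv_j}-z\Lambda(A)\Lambda(B),\qquad
\eta(A)=\sum_{\theta_i\in A}l_{v_i}-z'\Lambda(A).
\]
A sequence is \emph{sampling convergent} if the finite-dimensional distributions of $(\xi,\eta)$ converge. All the data, including $p$, $z$ and $z'$, may vary along the sequence.
\end{defn}

We thus sample with replacement. For multigraphs with $m\to\infty$ non-loop edges, $p=1/\sqrt{2m}$ and $z=z'=0$, this is asymptotically equivalent to the sampling of \cite{BCCV,BCDS}; see \cite[Lemma 5.4]{BCCV} and \cite[Section 1.5]{BCDS}.

\paragraph*{The limit objects}
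Let $(\Omega,\mu)$ be a $\sigma$-finite standard Borel space of vertex types. Put $\Omega^+=\N\sqcup\Omega$ and $\hat\Omega=\{0\}\sqcup\Omega^+$, where $\N=\{1,2,\dots\}$. The points of $\N$ index Gaussian modes, and the point $0$ carries the drifts.

\begin{defn}[L\'evy graphex]\label{def:graphex}
A \emph{L\'evy graphex} $\cW$ consists of the following measurable data:
\begin{itemize}
\item probability measures $W(x,y)=W(y,x)$ and finite measures $S(x)$ and $I$ on $\R$, for $x,y\in\Omega$;
\item a symmetric function $K$ on $\hat\Omega^2$ with $K(x,y)=W(x,y)(\tau)$ on $\Omega^2$;
\item a function $J$ on $\hat\Omega$, and a function $H\ge0$ on $\hat\Omega$ that vanishes outside $\Omega$.
\end{itemize}
Let $\nu=\e^{-H}\mu$ on $\Omega$, extend $\nu$ to $\hat\Omega$ by counting measure, and set $\cH=L^2(\hat\Omega,\nu)$. Let $V(x,y)$ be the measure $\tau^2W(x,y)$ on $\Omega^2$, and $K(x,y)^2\delta_0$ on the rest of $(\Omega^+)^2$. For $x\in\Omega$ define
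\begin{gather*}
\Gamma_x=S(x)+\int_{\Omega^+}V(x,y)\,\nu(\dif y),\qquad
\Gamma=2I+2\int_\Omega S\,\dif\nu+\iint_{(\Omega^+)^2}V\,\dif\nu\,\dif\nu,\\
b(x)=K(x,0)+\int_\Omega K(x,y)(\mu-\nu)(\dif y),\\
D(x)=b(x)^2+J(x)^2+|\Gamma_x|+\int_\Omega|V(x,y)|(\mu-\nu)(\dif y).
\end{gather*}
We require that
\begin{enumerate}[(a)]
\item $\mu(H>0)<\infty$, $|\Gamma|<\infty$, and $K(\cdot,0),J\in\cH$;
\item $H=(D-1)_+$ almost everywhere on $\Omega$.
\end{enumerate}
\end{defn}

As for multigraphexes, $W$, $S$ and $I$ describe the core, the stars and the isolated edges. The function $D$ plays the role of the degree, and (b) is a normalization that damps high degrees. Since $K(x,y)^2\le|V(x,y)|$ on $(\Omega^+)^2$, the kernel $K$ is Hilbert--Schmidt on $\cH$. We write $e_0\in\cH$ for the indicator of $0$, and $\Pi$ for the projection onto $e_0^\perp$.

A \emph{noise} $Z$ consists of a Poisson process $\{(\theta_i,v_i)\}$ of intensity $\Lambda\otimes\mu$ and independent standard Brownian motions $(\beta_k)_{k\ge1}$. Write $\beta_k(A)$ for increments and set $\beta_0=\Lambda$. For $h\in\cH$ let
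\[
M_A(h)=\sum_{k\ge0}h(k)\beta_k(A)+\lim_{F\uparrow\Omega}\Big(\sum_{\theta_i\in A,\ v_i\in F}h(v_i)-\Lambda(A)\int_Fh\,\dif\nu\Big).
\]
The limit is in probability, along sets of finite measure, and all sums over Poisson points are understood in this way. The process $M(h)$ is a L\'evy process with exponent
\begin{equation}\label{eq:Theta}
\Theta(h):=\log\E\,\e^{\ri M_{[0,1)}(h)}=\ri h(0)-\frac12\sum_{k\ge1}h(k)^2+\int_\Omega\big(\e^{\ri h}-1-\ri\e^{-H}h\big)\dif\mu .
\end{equation}
The double integral $M_A\diamond M_B$ is the continuous linear extension of
\[
h\otimes h'\mapsto M_A(h)M_B(h')-\sum_{\theta_i\in A\cap B}h(v_i)h'(v_i)-\Lambda(A\cap B)\sum_{k\ge1}h(k)h'(k).
\]

\begin{defn}[Sample of a L\'evy graphex]\label{def:process}
Given the noise, take independently weights $\zeta_{ij}=\zeta_{ji}$ with law $W(v_i,v_j)$, L\'evy processes $L_i$ with measure $S(v_i)$, and a L\'evy sheet $L$ with measure $I$. The \emph{sample} of $\cW$ is given by $\eta(A)=M_A(J)$ and
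\begin{align*}
\xi(A\times B)={}&(M_A\diamond M_B)(K)+\sum_{\substack{i\ne j\\ \theta_i\in A,\ \theta_j\in B}}\big(\zeta_{ij}-K(v_i,v_j)\big)\\
&+\sum_{\theta_i\in A}L_i(B)+\sum_{\theta_j\in B}L_j(A)+L(A\times B)+L(B\times A).
\end{align*}
\end{defn}

Lemma~\ref{lem:basic} shows that these expressions converge. To each test function $f$ we attach a symmetric kernel $K_f$ on $\hat\Omega^2$, linear in $f$. We set $K_\tau=K$. For $f=\chi\tau^2$ and $x,y\in\Omega$ we set
\[
K_f(x,y)=W(x,y)(f),\qquad K_f(x,0)=\Gamma_x(\chi),\qquad K_f(0,0)=\Gamma(\chi),
\]
and $K_f=0$ if one of the arguments is in $\N$.

\begin{remark}[Weighted graphs]\label{rem:graphs}
The data in Definition~\ref{def:sample} form a L\'evy graphex on the vertex set, where each vertex has $\mu$-mass $p$. Take $W(u,v)=\delta_{a_{uv}}$, $S=I=0$, no Gaussian modes, and
\[
D(v)=\Big(p\sum_u\tau(a_{uv})\Big)^2+p\sum_u\tau(a_{uv})^2+l_v^2,\qquad \nu(v)=p\,\e^{-(D(v)-1)_+}.
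\]
Let $J(v)=l_v$ and $J(0)=\sum_vl_v\nu(v)-z'$. Let $K_f$ be the matrix $(f(a_{uv}))$, bordered by its margins:
\[
K_f(u,0)=\sum_vf(a_{uv})\nu(v),\qquad K_f(0,0)=\sum_{u,v}f(a_{uv})\nu(u)\nu(v)-zf'(0).
\]
The compensators in Definition~\ref{def:process} then cancel, and the two definitions of the sample agree.
\end{remark}

\subsection{Main results}

\paragraph*{The metric}
Given L\'evy graphexes $\cW^1$ and $\cW^2$, embed $\cH^1$ and $\cH^2$ isometrically in one Hilbert space so that the two vectors $e_0$ coincide. Extend all operators by zero. For $|s|,|t|\le m$, unit test functions $f_1,\dots,f_m$ and vectors $g_1,\dots,g_m$ of norm at most one, define the \emph{test vectors}
\[
h^r=sJ^r+tH^r+\sum_{i\le m}K^r_{f_i}g_i\ \in\cH^r,\qquad r=1,2.
\]

\begin{defn}[Spectral distance]
Let $d_m$ be the supremum of $\|h^1-h^2\|+|\Theta^1(h^1)-\Theta^2(h^2)|$ over these choices. The \emph{spectral distance} is
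\[
\Delta(\cW^1,\cW^2)=\inf\sum_{m\ge1}2^{-m}\min\{1,d_m\},
\]
where the infimum is over the embeddings.
\end{defn}

For weighted graphs, this involves only the matrices of Remark~\ref{rem:graphs} and the finite sums \eqref{eq:Theta}.

\begin{theorem}\label{thm:main}
For any sequence $(\cW_n)$ of weighted graphs, or more generally of L\'evy graphexes, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\cW_n)$ is sampling convergent.
\item $(\cW_n)$ is Cauchy for $\Delta$.
\item $\Delta(\cW_n,\cW)\to0$ for some L\'evy graphex $\cW$.
\end{enumerate}
The samples of $\cW_n$ converge to the sample of a given $\cW$ if and only if $\Delta(\cW_n,\cW)\to0$. Every L\'evy graphex is a limit of weighted graphs.
\end{theorem}

\paragraph*{Compactness}
Call a family of L\'evy graphexes \emph{tight} if, with suprema over the family,
\begin{equation}\label{eq:tight}
\sup\big(\|Ke_0\|+\|J\|+\|H\|+|\Gamma|\big)<\infty,\qquad
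\lim_{R\to\infty}\sup\big(\mu(D>R)+\Gamma(|z|>R)\big)=0 .
\end{equation}

\begin{theorem}\label{thm:compact}
For any family of L\'evy graphexes, the following are equivalent.
\begin{enumerate}[(i)]
\item The family is tight.
\item The family is relatively compact for $\Delta$.
\item The real random variables $\xi([1,2)\times[0,1))$ and $\eta([0,1))$ form tight families.
\end{enumerate}
\end{theorem}

\paragraph*{Identifiability}
Let $\partial$ be an additional, isolated type, so that $W(\partial,\cdot)=\delta_0$ and all other data vanish at $\partial$. Let $\sigma:\Omega'\to\Omega\cup\{\partial\}$ carry a measure $\mu'$ to a measure that equals $\mu$ on $\Omega$, and let $O$ be a linear isometry of $\ell^2(\N)$ into itself. With $H'=H\circ\sigma$, these induce an isometry $\iota:\cH\to\cH'$ that fixes $e_0$. The \emph{pullback} of $\cW$ has data $W(\sigma(\cdot),\sigma(\cdot))$, $S\circ\sigma$, $I$, $\iota K\iota^*$, $\iota J$ and $H'$.

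\begin{theorem}\label{thm:ident}
For L\'evy graphexes $\cW^1$ and $\cW^2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Delta(\cW^1,\cW^2)=0$.
\item Their samples have the same law.
\item They have pullbacks to a common space that agree almost everywhere.
\end{enumerate}
\end{theorem}

\paragraph*{Applications}
A multigraphex in the sense of \cite{BCDS} is a L\'evy graphex without Gaussian modes, once the number of loops at a vertex is included in its type; see Section~\ref{sec:appl}. Let $\mathrm{GP}_t(\cW)$ be the unlabeled finite multigraph that it generates by time $t$.

\begin{corollary}\label{cor:multi}
For multigraphexes, $\mathrm{GP}_t(\cW_n)$ converges in law to $\mathrm{GP}_t(\cW)$ for all $t$ if and only if $\Delta(\cW_n,\cW)\to0$. Two multigraphexes generate the same laws if and only if their isolated edge sequences agree and their type spaces can be coupled, after adding isolated types, so that multigraphons, star functions and loops agree almost everywhere.
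\end{corollary}

The next result treats normal, Poisson and all other infinitely divisible sheets at once.

\begin{corollary}\label{cor:sheet}
Suppose that $J_n=0$, and let $L$ be a L\'evy sheet with measure $I$. The samples of $\cW_n$ converge to $\xi(A\times B)=q\Lambda(A)\Lambda(B)+L(A\times B)+L(B\times A)$ if and only if $K_n(0,0)\to q$, $\Gamma_n\to2I$ weakly, and
\[
\mu_n(D_n>1)+\|\Pi K_n\|_\op+\int|\Gamma_{n,x}|^2\,\nu_n(\dif x)\to0 .
\]
\end{corollary}

Finally, let $G_n$ be any simple graphs, with degrees $d_v$ and $\ell_n=\sum_vd_v$. Take rates $p_n$ such that $\lambda_n=p_n\sqrt{\ell_n}\to\infty$. We standardize the edge counts by giving each edge weight $1/\lambda_n$ and taking $z=\lambda_n$ and $z'=0$. Let $\rho_n=p_n\sum_v\delta_{d_v/\sqrt{\ell_n}}$.

\begin{theorem}\label{thm:dense}
The standardized graphs are sampling convergent if and only if $\tau^2\rho_n$ converges weakly to a finite measure $S$ and $\int(x-1)_+\rho_n(\dif x)$ converges to a finite number $q$. In this case the limit is
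\[
\xi(A\times B)=Y(A)\Lambda(B)+\Lambda(A)Y(B)+L(A\times B)+L(B\times A),
\]
where $Y$ is a L\'evy process with exponent $-\ri qu+\psi_S(u)$, and $L$ is an independent Brownian sheet with variance $1/2$ per unit area.
\end{theorem}

\begin{remark}
Let $1<\alpha<2$ and $\ell_n=\Theta(n)$. Suppose that the number of vertices of degree above $y$ is at most $Cny^{-\alpha}$ for all $y$, and is asymptotic to $ny^{-\alpha}$ when $y$ is of order $\sqrt n$. The graphex limit of such graphs consists of isolated edges, whatever $\alpha$ is. At rate $p_n=\ell_n^{\alpha/2}/n$, however, $\rho_n((x,\infty))\to x^{-\alpha}$. By dominated convergence Theorem~\ref{thm:dense} applies, and $Y$ is $\alpha$-stable.
\end{remark}

\subsection{Discussion}

\paragraph*{Background}
Graphex processes go back to \cite{CF,VR,BCCH}, and rest on Kallenberg's representation of exchangeable random measures \cite{Kal90}. The Gaussian terms in Definition~\ref{def:process} have the form found in his representation of continuous exchangeable sheets \cite[Chapter 8]{Kal05}. Kernels with values in probability measures were used for dense graphs in \cite{LS10}.

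The closest earlier work is \cite{BCCL}, which proves the analogues of Theorems~\ref{thm:main}--\ref{thm:ident} for simple graphexes using the weak kernel metric. The use of the operator norm, and the separate treatment of high degrees, come from there. Our formula is different, but by Theorem~\ref{thm:main} and \cite{BCCL} the two metrics give the same topology on graphexes.

Each variable $\xi(A\times B)$ is a random quadratic form. De Jong \cite{dJ} gave conditions for the asymptotic normality of such forms. Bhattacharya, Mukherjee and Mukherjee \cite{BMM} studied Bernoulli forms with $\{0,1\}$ coefficients and bounded mean. They gave sufficient conditions for convergence and characterized Poisson limits. The limits for $\{0,1\}$ coefficients and a fixed law of finite variance are classified in \cite{BDMM}. These papers concern one quadratic form, whereas our theorems concern the joint law over all rectangles. We know of no earlier necessary and sufficient condition for the latter that allows signed weights or general rates. Our proofs use compactness and give no rate of convergence.

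\paragraph*{Insights on the graph structure}
Vertices whose rows have size of order one are sampled rarely, and become the Poisson points of the limit. The remaining vertices are numerous and individually negligible. The part of their adjacency matrix that lies along eigenvectors with non-vanishing eigenvalues acts collectively, and produces the Brownian motions $\beta_k$. What is left has small operator norm, and produces the independent terms $L_i$ and $L$.

This explains why $\Delta$ optimizes over isometries. Take $a_{uv}=s_us_v/(np)$ on $n$ vertices, with $p\to0$ and $np\to\infty$. Every bounded vector $s$ with mean zero and mean square one gives the same limit $\beta_1(A)\beta_1(B)-\Lambda(A\cap B)$, although no matching of vertices need make two such vectors close. The exponents $\Theta$ retain the part of the vertex structure that survives.

\paragraph*{Methods}
Building limits from joint distributions of eigenvectors is an idea of Szegedy \cite{Sze}. Comparing operators through the distributions of vectors is also the basis of action convergence \cite{BS}. Here those distributions are replaced by L\'evy measures. We then integrate out one block of vertices at a time. Each step turns a kernel into products of kernels, for which closeness in operator norm becomes closeness in $L^2$. The identifiability proof recovers an edge from long paths, in the spirit of the subdivision argument of \cite{BCL10}.

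\paragraph*{Outline}
Section~\ref{sec:main} derives the three main theorems from four propositions. Section~\ref{sec:tools} develops the tools, and Sections~\ref{sec:count}--\ref{sec:ident} prove the propositions. The applications are proved in Section~\ref{sec:appl}. Appendix~\ref{app} collects facts on infinitely divisible laws and multiple integrals.

\section{Proofs of the main theorems}\label{sec:main}

The argument has five ingredients.

\begin{lemma}\label{lem:cauchy}
$\Delta$ is a pseudometric, and every Cauchy sequence is tight.
\end{lemma}

\begin{proposition}\label{prop:count}
If $\Delta(\cW_n,\cW)\to0$, then the samples of $\cW_n$ converge to that of $\cW$.
\end{proposition}

\begin{proposition}\label{prop:compact}
Every tight sequence has a subsequence that converges for $\Delta$.
\end{proposition}

\begin{proposition}\label{prop:tight}
In Theorem~\ref{thm:compact}, (iii) implies (i).
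\end{proposition}

\begin{proposition}\label{prop:ident}
In Theorem~\ref{thm:ident}, (ii) implies (iii).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Propositions~\ref{prop:compact}, \ref{prop:count} and \ref{prop:tight} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Proposition~\ref{prop:count} for a constant sequence gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:ident} gives (ii)$\Rightarrow$(iii). The isometry $\iota$ of a pullback preserves $J$, $H$, all $K_f$ and $\Theta$. Hence a pullback is at distance zero, and (iii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:compact} give (ii)$\Leftrightarrow$(iii), and Proposition~\ref{prop:count} gives (iii)$\Rightarrow$(i). Assume (i). The sequence is relatively compact by Theorem~\ref{thm:compact}, and all its limit points generate the limiting law. By Theorem~\ref{thm:ident} they are at distance zero from each other, and from any $\cW$ that generates this law. This proves (iii) and the second assertion.

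For the last assertion, let $(\xi,\eta)$ be a sample of $\cW$ and let $A_i=[(i-1)/m,i/m)$. Form the random weighted graph on $\{1,\dots,N\}$ with $a_{ij}=\xi(A_i\times A_j)$ for $i\ne j$, $l_i=\eta(A_i)$, $p=m/N$ and no centering. Take two independent samples from it on a bounded time interval. As $N\to\infty$, with high probability they draw no vertex twice between them. They are then independent, each distributed as
\[
\Big(\sum_{i\ne j}\xi(A_i\times A_j)\delta_{(t_i,t_j)},\ \sum_i\eta(A_i)\delta_{t_i}\Big),
\]
where $t_1<t_2<\cdots$ is an independent Poisson process of rate $m$. By the second moment method, the conditional law of a sample given the graph converges in probability to this law.

As $m\to\infty$, the interval $\bigcup_{t_i\in A}A_i$ tends to $A$. So the displayed pair converges to $(\xi,\eta)$ by Lemma~\ref{lem:basic}(e). Choosing realizations along a diagonal gives weighted graphs whose samples converge to $(\xi,\eta)$ on rational intervals. They are relatively compact by Theorem~\ref{thm:compact}, and every limit point is at distance zero from $\cW$.
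\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
Two Hilbert spaces that contain $\cH^2$ can be glued along it, and $d_m$ does not change when the ambient space is enlarged. This gives the triangle inequality.

Along a Cauchy sequence, the norms of $Ke_0$, $J$ and $H$ are bounded. Since $\Gamma(\chi)=\langle e_0,K_{\chi\tau^2}e_0\rangle$, the measures $\Gamma$ are Cauchy in the bounded Lipschitz metric and so converge weakly. The functions $t\mapsto\Theta(tH)$ converge locally uniformly, so the variables $M_{[0,1)}(H)$ converge in law. Their L\'evy measures are the images of $\mu$ under $H$. Fact~\ref{fact:id} then shows that $\mu(H>R)\to0$ uniformly as $R\to\infty$.
\end{proof}

\section{Conditional exponents and linear statistics}\label{sec:tools}

\subsection{Basic estimates}
Let $\PR$ denote the law in Definition~\ref{def:process}. Let $\Q$ be the law obtained when the Poisson process has intensity $\Lambda\otimes\nu$ instead. Under $\Q$ the noise is fully compensated, and we write $\cI_m$ for its multiple integrals over $\R_+\times\Omega^+$; see Fact~\ref{fact:chaos}. Note that a single L\'evy graphex forms a tight family.

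\begin{lemma}\label{lem:basic}
The following hold uniformly over any tight family, for each fixed $t$.
\begin{enumerate}[(a)]
\item $D(x)\le\frac12+C\big(K(x,0)^2+J(x)^2+|\Gamma_x|\big)$, and $\mu(H>0)\le C$.
\item If $f=a\tau+\chi\tau^2$ with $|a|,|\chi|\le2$, then $\|K_f\|_2\le C$, $\|K_f(x,\cdot)\|\le C(1+H(x))$ for $x\in\Omega$, and $\|K_{\chi\tau^2}\|_2^4\le C\,\Gamma(|\chi|)$.
\item The functions $\Theta$ are uniformly equicontinuous on bounded subsets of $\cH$.
\item Events on the time interval $[0,t)$ with small $\Q$-probability have small $\PR$-probability.
\item The limits in Definition~\ref{def:process} exist. For finite unions of rectangles $T\subset[0,t)^2$ and intervals $A\subset[0,t)$, the variables $\xi(T)$ and $\eta(A)$ are tight. They tend to zero in probability with the area of $T$ and the length of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $R$ with $\mu(D>R)\le1/4$, and let $h=(\e^H-1)\1\{D\le R\}$. Then $h\le\e^R$ and $\|h\|\le\e^R\|H\|$. The measure $\mu-\nu$ is $h\nu$ plus a measure of mass at most $1/4$. Hence $|b(x)|\le|K(x,0)|+|\Gamma_x|^{1/2}\|h\|+1/4$, and the last term of $D(x)$ is at most $\e^R|\Gamma_x|+1/4$. This gives the first bound. Markov's inequality bounds $\nu(D>1)$, and $\mu(D>1)\le\e^R\nu(D>1)+1/4$.

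(b) We have $|\Gamma_x|\le D(x)\le1+H(x)$ and $|K(x,0)|\le|b(x)|+\mu(H>0)$, which bound the rows. Put $\eps=\Gamma(|\chi|)$. The kernel $K_{\chi\tau^2}$ has squared norm at most $2\eps$ on $\Omega^2$, and modulus at most $\eps$ at $(0,0)$. By (a), $\int|\Gamma_x|^3\nu(\dif x)\le C$. So Cauchy--Schwarz gives $\int\Gamma_x(\chi)^2\nu(\dif x)\le C\eps^{1/2}$. Finally, $\|K\|_2^2\le2\|Ke_0\|^2+|\Gamma|$.

(c) Write the integral in \eqref{eq:Theta} as $\int(\e^{\ri h}-1-\ri h)\dif\nu+\int(\e^{\ri h}-1)\dif(\mu-\nu)$. For every $R$ this gives
\[
|\Theta(h)-\Theta(h')|\le C_R(1+\|h\|+\|h'\|)\|h-h'\|+2\mu(D>R).
\]

(d) The density $\dif\PR/\dif\Q$ on $[0,t)$ is at most $\exp\sum_{\theta_i<t}H(v_i)$. This is tight under $\PR$, by (a) and \eqref{eq:tight}.

(e) By (d) we may work under $\Q$. Split each weight $\zeta_{ij}$, and each jump of $L_i$ and $L$, as $z=\tau(z)+(z-\tau(z))$. Keeping only the first parts, the isometry for multiple integrals and conditional independence bound the second moment of $\xi(T)$ by $C(\|K\|_2^2+|\Gamma|)$ times the area of $T$. For $R\ge1$, the expected number of weights and jumps in $T$ of modulus above $R$ is at most $\Gamma(|z|>R)$ times that area. The same bounds, applied to the terms that involve a type outside $F$, give convergence as $F\uparrow\Omega$. Lastly, $\E_\Q\eta(A)^2\le C\|J\|^2\Lambda(A)$.
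\end{proof}

\subsection{Integrating out one interval}
Let $A,B_1,\dots,B_r$ be disjoint, let $u=\sum_au_a\1_{B_a}$ be real, and put $\xi(A,u)=\sum_au_a\xi(A\times B_a)$. Let $Z_B$ be the noise on $B=\bigcup_aB_a$. Define the random vector $U\in\cH$ by $U(x)=\sum_au_aM_{B_a}(K(x,\cdot))$. The \emph{row} of a type $x\in\Omega$ is
\[
R_x=U(x)+\sum_ju(\theta_j)\big(\zeta_j-K(x,v_j)\big)+\int u\,\dif L_x,
\]
where the $\zeta_j$ have laws $W(x,v_j)$ and $L_x$ has measure $S(x)$, all conditionally independent. Let $\pi_x$ be the conditional law of $R_x$ given $Z_B$, and let $\hat\pi_x=\int\e^{\ri z}\pi_x(\dif z)$.

We extend $K_f$ to complex test functions by linearity. Let $f_\theta(z)=\e^{\ri u(\theta)z}-1$. For $g\in\cH$, define
\[
\kappa=\ri g+\int K_{f_\theta}e_0\,\dif\theta,\qquad k_x(\theta,y)=K_{f_\theta}(x,y)\quad(x\in\hat\Omega,\ y\in\Omega^+).
\]
Finally, write $\cE(k)=\sum_{m\ge0}\cI_m(k^{\otimes m})/m!$.

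\begin{lemma}\label{lem:Psi}
For real $g\in\cH$ we have $\E[\exp(\ri M_A(g)+\ri\xi(A,u))\mid Z_B]=\exp(\Lambda(A)\Psi)$, where
\begin{align}
\Psi={}&\ri(g+U)(0)-\frac12\sum_{l\ge1}(g+U)(l)^2+\sum_j\psi_{S(v_j)}(u(\theta_j))+2\int\psi_I(u(\theta))\,\dif\theta\notag\\
&+\int_\Omega\Big(\e^{\ri g(x)}\hat\pi_x-1-\ri\e^{-H(x)}(g+U)(x)\Big)\mu(\dif x)\label{eq:Psi1}\\
={}&\kappa(0)+\cI_1(k_0)+\sum_{l\ge1}\Big(\frac12\kappa(l)^2+\kappa(l)\cI_1(k_l)+\frac12\cI_2(k_l^{\otimes2})\Big)\notag\\
&+\int_\Omega\Big(\e^{\kappa(x)}\cE(k_x)-1-\e^{-H(x)}\big(\kappa(x)+\cI_1(k_x)\big)\Big)\mu(\dif x).\label{eq:Psi2}
\end{align}
Moreover, $\e^{\kappa(x)}\cE(k_x)=\e^{\ri g(x)}\hat\pi_x$.
\end{lemma}

\begin{proof}
On disjoint intervals the double integral is an iterated one. So $\xi(A,u)$ is the sum of $M_A(U)$, of $\sum_{\theta_i\in A}(R_i-U(v_i))$, of $\sum_ju(\theta_j)L_j(A)$ and of the terms in $L$. Here the $R_i$ are conditionally independent with laws $\pi_{v_i}$. Campbell's formula gives \eqref{eq:Psi1} when the types in $A$ are restricted to a set $F$ of finite measure. On $\{H=0\}$ the last integrand is bounded by a constant times
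\[
(g+U)(x)^2+|S(x)|+\sum_{\theta_j\in B}|V(x,v_j)|,
\]
which is almost surely integrable. We may therefore let $F\uparrow\Omega$.

It suffices to prove the other identities under $\Q$. The last one is Fact~\ref{fact:chaos}(c), because $K_{f_\theta}(x,0)=\ri u(\theta)K(x,0)+\psi_{\Gamma_x}(u(\theta))$. To pass from \eqref{eq:Psi1} to \eqref{eq:Psi2}, let $P_x(\theta,y)=\psi_{V(x,y)}(u(\theta))\1\{y\in\Omega\}$ for $x\in\Omega^+$. Directly from the definitions,
\[
\ri(g+U)(x)=\kappa(x)+\cI_1(k_x)-
\begin{cases}
0,&x\in\N,\\
\int\psi_{\Gamma_x}(u)\,\dif\theta+\cI_1(P_x),&x\in\Omega,\\
\int\psi_\Gamma(u)\,\dif\theta+\cI_1\big(\psi_{\Gamma_y}(u)\1\{y\in\Omega\}\big),&x=0.
\end{cases}
\]
For $l\in\N$, Fact~\ref{fact:chaos}(b) gives
\[
\tfrac12\cI_1(k_l)^2=\tfrac12\cI_2(k_l^{\otimes2})+\cI_1(P_l)+\int\!\!\int_{\Omega^+}\psi_{V(l,y)}(u)\,\nu(\dif y)\,\dif\theta.
\]
Substitute these into \eqref{eq:Psi1}, and split $\sum_j\psi_{S(v_j)}(u(\theta_j))$ into its mean and a single integral. The single integrals that do not appear in \eqref{eq:Psi2} cancel by the definition of $\Gamma_y$. The constants that do not appear cancel by the definition of $\Gamma$.
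\end{proof}

In particular, take $A=[1,2)$, $B=[0,1)$, and define $U$ and $\pi_x$ with $u=\1_B$. Applying \eqref{eq:Psi1} to all multiples of $u$ shows that, given $Z_B$, the variable $\xi(A\times B)$ is infinitely divisible with Khintchine measure
\begin{equation}\label{eq:Xi}
\Xi=\sum_{l\ge1}U(l)^2\,\delta_0+2I+\sum_{\theta_j\in B}S(v_j)+\int_\Omega\tau^2\pi_x\,\mu(\dif x).
\end{equation}
For this $u$, the row $R_x$ is infinitely divisible under $\PR$, with drift $b(x)$ and size $D(x)-J(x)^2$.

\subsection{Convergent families of vectors}\label{sec:features}
In this subsection we are only given spaces $(\Omega_n,\mu_n,H_n)$, for $n\le\infty$, such that
\[
\sup_n\mu_n(H_n>0)<\infty,\qquad \lim_{R\to\infty}\sup_n\mu_n(H_n>R)=0.
\]
They determine $\nu_n$, $\cH_n$ and $\Theta_n$. We consider sequences $h=(h^n)_{n\le\infty}$ with $h^n\in\cH_n$, and often omit the index. A numerical quantity \emph{converges} if it tends to its value at $n=\infty$.

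Call $h$ \emph{tame} if its norms are bounded and $|h^n|\le C(1+H_n)^C$ on $\Omega_n$ for all $n<\infty$. Consider a family of tame sequences that contains $e_0$ and $H$. It is \emph{convergent} if all inner products converge and if, for every finite subfamily $\phi=(\phi_1,\dots,\phi_s)$ that includes $H$, the images of $\mu_n$ under $\phi^n$ converge vaguely on $\R^s\setminus\{0\}$.

Vague convergence has two consequences. First, if all $\phi^n$ take values in a closed set containing $0$, then so does $\phi^\infty$ almost everywhere. In particular, the bound defining tameness holds at $n=\infty$. Second,
\begin{equation}\label{eq:star}
\int_{\Omega_n}F(\phi^n)\,\dif\mu_n\ \text{ converges}
\end{equation}
whenever $F$ is continuous, $F(0)=0$, the functions $F(\phi^n)$ are uniformly bounded, and $F(\phi)=o(|\phi|^2)$ as $\phi\to0$ with $H=0$. Indeed, $\{|\phi^n|\le\eps\}$ contributes little because $\int_{H=0}|\phi|^2\dif\mu$ and $\mu(H>0)$ are bounded, and $\{|\phi^n|\ge1/\eps\}$ has small measure by tameness.

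\begin{lemma}\label{lem:linear}
A family of tame sequences containing $e_0$ and $H$ is convergent if and only if $\Theta(h)$ converges for every $h$ in its linear span.
\end{lemma}

\begin{proof}
We have
\[
\Theta(h)=\ri h(0)-\tfrac12\|\Pi h\|^2+\int\big(\e^{\ri h}-1-\e^{-H}(\ri h-\tfrac12h^2)\big)\dif\mu .
\]
Either hypothesis gives the vague convergence; for the second one, use Fact~\ref{fact:id}. The integral then converges by \eqref{eq:star}. So $\Theta(h)$ converges if and only if $h(0)$ and $\|\Pi h\|$ do.
\end{proof}

Given a convergent family, we enlarge it to a maximal one, and call its members \emph{features}. A sequence of vectors or tensors is \emph{approximable} if, for every $\eps>0$, some fixed linear combination of tensor products of features is within $\eps$ of it in Hilbert norm, for $n=\infty$ and all large $n$. Approximable \emph{operators} are defined in the same way with the operator norm. A \emph{multiplier} is a function $w$ on $\hat\Omega$ that equals $F(\phi)$ on $\Omega$, $F(0)$ on $\N$, and zero at $0$. Here $\phi$ is a finite family of features and $F$ is bounded and continuous. These notions extend to complex values through real and imaginary parts.

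\begin{lemma}\label{lem:closure}
\begin{enumerate}[(a)]
\item Features form a linear space. If $F$ is continuous, of polynomial growth and $o(|z|)$ at $0$, then $F(\phi)\1_\Omega$ is a feature. The product of a multiplier and a feature is a feature.
\item A tame approximable vector is a feature.
\item An approximable operator $T$ maps features to approximable vectors, and $\langle h,Th'\rangle$ converges for all features $h,h'$. Moreover, $\|T^\infty\|_2\le\liminf_n\|T^n\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, it suffices in (a) and (b) to show that adding the new sequence leaves the family convergent. In (a) this follows from \eqref{eq:star}, since the factor $\e^{-H}$ in an inner product makes the integrand bounded. For the last assertion of (a), write $wh=F(0)\Pi h+(F(\phi)-F(0))h\1_\Omega$.

In (b) the inner products clearly converge. Let $G$ be Lipschitz with compact support away from $0$, and let $\phi$ include $H$. The set where $G(\phi,h)\ne0$ has bounded measure, and $H$ is bounded on it. Hence $\int|G(\phi,h)-G(\phi,h')|\dif\mu\le C\|h-h'\|$ for $h,h'$ of bounded norm, which gives vague convergence.

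The first two assertions of (c) hold for finite rank, and follow in general by approximation. For the last, $T^\infty$ is supported on the closed span of the features. So $\|T^\infty\|_2$ is the supremum of $\langle T^\infty,P^\infty\rangle/\|P^\infty\|_2$ over finite sums $P$ of products of two features. Each such ratio converges.
\end{proof}

\section{Metric convergence implies sampling convergence}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $\cW_\infty=\cW$. The family $(\cW_n)_{n\le\infty}$ is tight by Lemma~\ref{lem:cauchy}. Choose embeddings in which $d_m(\cW_n,\cW_\infty)\to0$ for all $m$. Consider $e_0$, $H$, $J$, and the sequences $K^n_fg$ with $g\in\cH_\infty$ and $f$ a unit test function. They are tame by Lemma~\ref{lem:basic}(b), and form a convergent family by Lemma~\ref{lem:linear}.

The compact symmetric operator $K^\infty_f$ is a norm limit of finite sums of products of vectors in its range. Hence $K_f$ is an approximable operator for every unit $f$. By Lemma~\ref{lem:basic}(b) and the tightness of the measures $\Gamma$, this extends to every test function. Lemma~\ref{lem:closure} now shows that every $K_f$ maps features to features.

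\paragraph*{Approximating the conditional exponent}
Fix $u$ and a real feature $g$, and let $\Psi$ be as in Lemma~\ref{lem:Psi}. We claim that for every $\eps>0$ there is a fixed polynomial $G$ in finitely many variables $M_{B_a}(h)$, with $h$ a feature, such that
\begin{equation}\label{eq:claim}
\PR(|\Psi-G|>\eps)\le\eps\qquad\text{for $n=\infty$ and all large $n$.}
\end{equation}

Let $\gamma$ be a continuous function of $H$ with values in $[0,1]$, equal to $1$ for $H\le R$ and to $0$ for $H\ge R+1$. Replace $\e^{\kappa}\cE(k_x)$ by $\gamma\e^\kappa\cE(k_x)$ in \eqref{eq:Psi2}. Since $|\e^\kappa\cE(k_x)|\le1$, this changes $\Psi$ by at most $\mu(H>R)$, which is uniformly small. Fix $R$, and let $w$ be the multiplier given by $\gamma\e^{\kappa+H}$. This is legitimate because $\kappa$ is a feature and is bounded where $\gamma\ne0$.

The modified integrand is integrable as an $L^2(\Q)$-valued function. Indeed, its norm is bounded on $\{H>0\}$ and is $O(|\kappa(x)|^2+\|k_x\|^2)$ on $\{H=0\}$. So the modified $\Psi$ equals $\sum_m\cI_m(T_m)/m!$, where
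\begin{align*}
T_0&=\kappa(0)+\frac12\int_{\Omega^+}\kappa^2\dif\nu+\int_\Omega\big(\gamma\e^\kappa-1-\e^{-H}(\kappa+\tfrac12\kappa^2)\big)\dif\mu,\\
T_1&=k_0+\int_{\Omega^+}w_1(x)k_x\,\nu(\dif x),\qquad w_1=\Pi\kappa+H+(w-1-\kappa-H)\1_\Omega,\\
T_2&=\int_{\Omega^+}w(x)k_x^{\otimes2}\,\nu(\dif x),\qquad
T_m=\int_\Omega w(x)k_x^{\otimes m}\,\nu(\dif x)\quad(m\ge3).
\end{align*}
By Lemma~\ref{lem:basic}(b), $\|T_m\|\le C^m$ for $m\ge1$. The series therefore converges in $L^2(\Q)$ uniformly in $n$.

The number $T_0$ converges by \eqref{eq:star}. For $m\ge1$, the kernel $T_m$ is a step function of its time variables, and we show that each of its values is an approximable tensor. For $T_1$ this follows from Lemma~\ref{lem:closure}, since $w_1$ is a feature. For $m\ge2$, a value has the form
\[
\int w(x)\,k^1_x\otimes\cdots\otimes k^m_x\,\nu(\dif x),
\]
where $k^i_x$ is row $x$ of an approximable operator $k^i=K_{f}\Pi$. Replace $k^1$ by a finite sum $\sum_\alpha h_\alpha\otimes h_\alpha'$ of products of features, with operator error $\eps'$. The tensor changes in norm by at most
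\[
\eps'\Big(\int|w(x)|^2\prod_{i\ge2}\|k^i_x\|^2\,\nu(\dif x)\Big)^{1/2}\le C^m\eps',
\]
and becomes $\sum_\alpha h'_\alpha\otimes\int wh_\alpha\,k_x^2\otimes\cdots\otimes k^m_x\,\nu(\dif x)$. If $m=2$, then $wh_\alpha$ is a feature and Lemma~\ref{lem:closure}(c) applies. If $m\ge3$, then $wh_\alpha\1_\Omega$ is again a multiplier that vanishes for $H\ge R+1$. It also vanishes on $\N$, so the integral may be taken over $\Omega$ or $\Omega^+$, and we conclude by induction on $m$.

By Fact~\ref{fact:chaos}(b), a multiple integral of a product of features is a polynomial in single integrals of features and of their pointwise products on $\Omega$. Those products are features by Lemma~\ref{lem:closure}(a). The coefficients are polynomials in inner products, and so converge. This gives the required approximation in $\Q$-probability, and Lemma~\ref{lem:basic}(d) gives \eqref{eq:claim}.

\paragraph*{Induction over intervals}
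Let $A_1,\dots,A_r$ be disjoint. We show by induction on $s$ that the variables $\xi(A_a\times A_b)$, $a<b\le s$, and $M_{A_a}(h)$, $a\le s$, with $h$ a feature, converge jointly in law. The case $s=1$ is Lemma~\ref{lem:linear}.

A linear combination at stage $s$ has the form $X+M_{A_s}(g)+\xi(A_s,u)$, with $X$ a combination from stage $s-1$. Given the noise on the earlier intervals, $X$ is independent of the other two terms. So the expectation of the exponential of $\ri$ times this combination is
\[
\E\big[\e^{\ri X}\exp(\Lambda(A_s)\Psi)\big].
\]
Since $\operatorname{Re}\Psi\le0$, it converges by \eqref{eq:claim} and the induction hypothesis.

Finally, refine any given finite family of intervals to a partition of small mesh. By Lemma~\ref{lem:basic}(e), the diagonal squares of the partition contribute uniformly little. As $\eta=M(J)$ and $J$ is a feature, the proposition follows.
\end{proof}

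\section{Proof of compactness}\label{sec:compact}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
We pass to subsequences without further mention. Fix a countable set of test functions consisting of $\tau$, $\tau^2$, and $\chi\tau^2$ for $\chi$ in a uniformly dense subset of $C_c(\R)$. For each such $f$, let $\lambda^n_{f,a}$ be the eigenvalues of $K^n_f$ in order of decreasing modulus, with orthonormal eigenvectors $g^n_{f,a}$. By Lemma~\ref{lem:basic}(b), $\sum_a(\lambda^n_{f,a})^2\le C_f$. We may assume that $\lambda^n_{f,a}\to\lambda_{f,a}$.

\paragraph*{The limit space}
List $H$, $J$ and all $h_{f,a}=K_fg_{f,a}$ as $\phi_1=H,\phi_2,\dots$. These sequences are tame. We may assume that their values at $0$ and their inner products have limits. We may also assume that, for every $s$, the images of $\mu_n$ under $(\phi_1,\dots,\phi_s)$ have a vague limit on $\R^s\setminus\{0\}$. Tameness prevents mass from escaping to infinity, so these limits are compatible. Apply Kolmogorov's theorem on each set $\{\phi_1=\dots=\phi_{s-1}=0,\ |\phi_s|>1/r\}$. This gives a $\sigma$-finite measure $\mu_\infty$ on $\Omega_\infty=\R^\N\setminus\{0\}$ with these marginals.

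Let $\phi^\infty_\alpha$ be the coordinate functions, and let $H_\infty=\phi_1^\infty$. Lower semicontinuity shows that the standing assumptions of Section~\ref{sec:features} hold at $n=\infty$, and that the matrix
\[
\lim_n\langle\Pi\phi^n_\alpha,\Pi\phi^n_{\alpha'}\rangle-\int_{\Omega_\infty}\phi^\infty_\alpha\phi^\infty_{\alpha'}\,\dif\nu_\infty
\]
is positive semidefinite. Write it as the Gram matrix of vectors in $\ell^2(\N)$, and use those vectors to extend $\phi^\infty_\alpha$ to $\N$. Put $\phi^\infty_\alpha(0)=\lim_n\phi^n_\alpha(0)$. Together with $e_0$, we now have a convergent family.

\paragraph*{The limit operators}
Define $K^\infty_f=\sum\lambda_{f,a}^{-1}\,h^\infty_{f,a}\otimes h^\infty_{f,a}$, where the sum is over $\lambda_{f,a}\ne0$. This is a Hilbert--Schmidt operator. The sequence $K_f$ is approximable because $|\lambda^n_{f,a}|\le(C_f/a)^{1/2}$. By Lemma~\ref{lem:basic}(b), the tightness of the $\Gamma_n$ and Lemma~\ref{lem:closure}(c), the definition extends by linearity and continuity to all test functions, and every $K_f$ is approximable.

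Let $h$ be $H$, or $h_{f,a}$ with $f=\chi\tau^2$. For finite $n$, it vanishes on $\N$ and is bounded in $L^1(\Omega_n,\nu_n)$. For $h_{f,a}$ the bound is $\|\chi\|_\infty\langle|g_{f,a}|,K_{\tau^2}e_0\rangle$. Apply \eqref{eq:star} to $\e^{-H}(h^2-\eps|h|)_+$ and let $\eps\to0$. This shows that $\int_\Omega h^2\dif\nu$ converges, so $h^\infty$ vanishes on $\N$. Hence $H_\infty$ vanishes outside $\Omega_\infty$, and $K^\infty_{\chi\tau^2}$ vanishes when an argument is in $\N$.

\paragraph*{The measures $W$, $S$ and $I$}
A \emph{bump} is a continuous $[0,1]$-valued function of finitely many $\phi_\alpha$ that vanishes near the origin. We extend it by zero outside $\Omega$. Bumps are features. The bumps $\gamma_r=\min\{1,(r\max_{\alpha\le r}|\phi_\alpha|-1)_+\}$ increase to $1$ on $\Omega_\infty$. Transport the measures
\[
\gamma_r(x)\gamma_r(y)\,\nu(\dif x)\nu(\dif y)\,W(x,y)(\dif z),\qquad \gamma_r(x)\,\nu(\dif x)\,\Gamma_x(\dif z),\qquad\Gamma(\dif z)
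\]
by $\phi$ in the variables $x$ and $y$. They are tight by \eqref{eq:tight}, so we may assume that they converge weakly. Disintegrate the limits with respect to $\nu_\infty\otimes\nu_\infty$ and $\nu_\infty$. This gives symmetric probability measures $W(x,y)$ and finite measures $\Gamma_x$ and $\Gamma$ at $n=\infty$, with $\int|\Gamma_x|\nu(\dif x)\le|\Gamma|$. Testing against bumps shows that they are related to the $K^\infty_f$ by the formulas that define $K_f$. Define $V$ from $W$ and $K^\infty_\tau$ as in Definition~\ref{def:graphex}.

We must show that the measures $S(x)$ and $I$, which are now dictated by the formulas for $\Gamma_x$ and $\Gamma$, are nonnegative. Let $f=\chi\tau^2$ with $\chi\ge0$, and let $\gamma$ be a bump. For finite $n$, dropping the terms in $S$ and $I$ gives
\begin{align*}
\langle\gamma,K_f(e_0-\gamma_r)\rangle&\ge\iint_{(\Omega^+)^2}\gamma(x)(1-\gamma_r(y))\,V(x,y)(\chi)\,\dif\nu\,\dif\nu,\\
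\langle e_0-\gamma_r,K_f(e_0-\gamma_r)\rangle&\ge\iint_{(\Omega^+)^2}(1-\gamma_r(x))(1-\gamma_r(y))\,V(x,y)(\chi)\,\dif\nu\,\dif\nu.
\end{align*}
Choose a continuous $\vartheta:\R\to[0,1]$, equal to $1$ near $0$, with $\chi\ge(1-\eps)\chi(0)\vartheta^2$. Then $\tau\vartheta$ is a test function, and Jensen's inequality gives
\[
V(x,y)(\chi)\ge(1-\eps)\chi(0)K_{\tau\vartheta}(x,y)^2 .
\]
Thus each right side above is at least $(1-\eps)\chi(0)\|wK_{\tau\vartheta}w'\|_2^2$, where $w$ and $w'$ are the square roots of the two weights. These are multipliers, so $wK_{\tau\vartheta}w'$ is approximable. Also, $K_{\tau\vartheta}=K$ when an argument is in $\N$. Lemma~\ref{lem:closure}(c) therefore gives, at $n=\infty$,
\begin{align*}
\langle\gamma,K_f(e_0-\gamma_r)\rangle&\ge\chi(0)\int\gamma(x)\sum_{k\ge1}K(x,k)^2\,\nu(\dif x),\\
\langle e_0-\gamma_r,K_f(e_0-\gamma_r)\rangle&\ge\chi(0)\sum_{k,l\ge1}K(k,l)^2.
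\end{align*}
Let $r\to\infty$. The first inequality says that $S(x):=\Gamma_x-\int_{\Omega^+}V(x,y)\nu(\dif y)$ is nonnegative for almost every $x$. The second says that
\[
2I:=\Gamma-2\int_\Omega\Gamma_x\,\nu(\dif x)+\iint_{\Omega^2}V\,\dif\nu\,\dif\nu-\sum_{k,l\ge1}K(k,l)^2\,\delta_0\ \ge0 .
\]
These definitions are equivalent to the formulas in Definition~\ref{def:graphex}.

\paragraph*{The normalization}
The vector $h_R=\min\{\e^H-1,R\}$ is a feature. Hence so are the three vectors that appear in
\[
D_R=\big(K(e_0+h_R)\big)^2+J^2+K_{\tau^2}(e_0+h_R).
\]
The measure $\mu-\nu-h_R\nu$ has mass at most $\eps_R$, where $\eps_R\to0$ does not depend on $n$. For finite $n$ we obtain $|H-(D_R-1)_+|\le C\eps_R(1+H)$ on $\Omega$. This closed condition passes to $n=\infty$, where $D_R\to D$ almost everywhere. So $H=(D-1)_+$ at $n=\infty$, and we have constructed a L\'evy graphex $\cW_\infty$.

\paragraph*{Convergence in the metric}
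Represent $\Pi\phi^n_1,\dots,\Pi\phi^n_s$ by the columns of the square root of their Gram matrix, and let $s$ grow slowly with $n$. This gives embeddings that identify the vectors $e_0$ and satisfy $\|\phi^n_\alpha-\phi^\infty_\alpha\|\to0$ for all $\alpha$. In these embeddings $\|K^n_f-K^\infty_f\|_\op\to0$ for every $f$. The convergence is uniform over unit test functions, by Lemma~\ref{lem:basic}(b) and the Arzel\`a--Ascoli theorem.

For the same reasons, given $m$ and $\eps$, there is a finite set of features with the following property. For large $n$, every pair of test vectors for $(\cW_n,\cW_\infty)$ is within $\eps$ of one linear combination of these features, with bounded coefficients. Lemmas~\ref{lem:linear} and~\ref{lem:basic}(c) now show that the exponents converge uniformly over test vectors. Thus $d_m\to0$ for all $m$.
\end{proof}

\section{Proof of the tightness criterion}\label{sec:tight}

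\begin{proof}[Proof of Proposition~\ref{prop:tight}]
All bounds and limits in this proof are uniform over the family. Let $A=[1,2)$, $B=[0,1)$ and $u=\1_B$. Fact~\ref{fact:id}, applied to $\eta(B)$, gives
\begin{equation}\label{eq:J}
\sum_{k\ge1}J(k)^2+\int_\Omega\tau(J)^2\dif\mu\le C,\qquad \lim_{R\to\infty}\mu(|J|>R)=0.
\end{equation}
By Markov's inequality, for each $\eps>0$ there is a tight set of laws that contains the conditional law of $\xi(A\times B)$ given $Z_B$ with probability at least $1-\eps$. So by \eqref{eq:Xi} and Fact~\ref{fact:id},
\begin{equation}\label{eq:Xitight}
|\Xi|\ \text{is tight},\qquad \Xi(|z|>L)\to0\ \text{ in probability as }L\to\infty .
\end{equation}
In particular, the measures $I$ are bounded and tight.

\paragraph*{Vertices of high degree}
Let $c_0$ be as in Lemma~\ref{lem:size}(b), and let $L\ge1$. Let $F$ be a set of finite measure on which $\PR(|R_x|>L)>c_0$. The variable $\int_F\pi_x(|z|>L)\mu(\dif x)$ lies in $[0,\mu(F)]$ and has mean at least $c_0\mu(F)$. It is therefore at least $c_0\mu(F)/2$ with probability at least $c_0/2$. It is also at most $\Xi(|z|>L)$. By \eqref{eq:Xitight}, the measure of $\{x:\PR(|R_x|>L)>c_0\}$ tends to zero as $L\to\infty$. Off this set, $D-J^2\le C_L$. Together with \eqref{eq:J}, this gives
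\begin{equation}\label{eq:hubs}
\lim_{R\to\infty}\mu(D>R)=0.
\end{equation}

\paragraph*{A second moment bound}
Fix any $R\ge1$ with $\mu(D>R)\le1/4$, and put $\Omega'=\{D\le R\}$. Constants may now depend on $R$. Let $\PR'$ be $\PR$ conditioned on all Poisson points in $B$ having types in $\Omega'$. Then $\PR'\le2\PR$. Under $\PR'$, let $R_x$ have drift $b'(x)$, Khintchine measure $\Gamma'_x$ and size $D'(x)$. The conditioning changes the drift and the mass by at most $1/4$ each, so
\begin{equation}\label{eq:DD}
D-J^2\le2D'+\tfrac38,\qquad D'\le2D+\tfrac18 .
\end{equation}
For $F$ of finite measure, let
\[
Y_F=\int_F\pi_x(\tau^2)\,\mu(\dif x)\le|\Xi|,\qquad T=\int_F\min\{1,D'\}\,\dif\mu .
\]
Lemma~\ref{lem:size}(a) gives $\E'Y_F\ge cT$. We claim that
\begin{equation}\label{eq:second}
\E'Y_F^2\le C(T^2+T).
\end{equation}

The types with $D'>1$ contribute at most $T$ to $Y_F$, so we may assume that $D'\le1$ on $F$. Splitting weights and jumps as in Lemma~\ref{lem:basic}(e) gives
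\[
\pi_x(\tau^2)\le U(x)^2+2|S(x)|+2\sum_{\theta_j\in B}|V(x,v_j)|.
\]
The function $h(y)=\int_F|V(x,y)|\mu(\dif x)$ satisfies $h\le D\le R$ on $\Omega'$, and $\int_{\Omega'}h\,\dif\mu\le T$. Hence $\sum_{\theta_j\in B}h(v_j)$ has second moment at most $T^2+RT$. The integrals of $|S|$ and $b'^2$ over $F$ are at most $T$. The variable $U^0=U-b'$ is a centered single integral under $\PR'$, so the moment--cumulant formula gives
\[
\E'\,U^0(x)^2U^0(x')^2\le3D'(x)D'(x')+\int_{\Omega'}K(x,y)^2K(x',y)^2\mu(\dif y).
\]
Its integral over $F\times F$ is at most $3T^2+RT$. This proves \eqref{eq:second}.

If $T\ge1$, the Paley--Zygmund inequality now gives $\PR(|\Xi|\ge cT)\ge c$. By \eqref{eq:Xitight}, $T$ is bounded. Letting $F\uparrow\Omega$, we obtain
\begin{equation}\label{eq:T}
\int_\Omega\min\{1,D'\}\,\dif\mu\le C,\qquad \E'Y_\Omega^2\le C .
\end{equation}

\paragraph*{Bounds on $\Omega$}
By \eqref{eq:J}, \eqref{eq:DD} and \eqref{eq:T}, we have $\mu(D>1)\le C$. Since $D^2\e^{-H}$ is bounded, it follows that $\|H\|$ and $\int_\Omega(D'+J^2)\dif\nu$ are bounded. By symmetry of $V$,
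\[
\int_\Omega|\Gamma_x|\,\nu(\dif x)\le\int_\Omega D'\dif\nu+\int_{D>R}D\,\dif\nu\le C.
\]
Next, $K(x,0)=b'(x)+\int_\Omega K(x,y)(1-\e^{H}\1_{\Omega'})(y)\,\nu(\dif y)$. The function $1-\e^H\1_{\Omega'}$ is bounded and supported on $\{D>1\}$. Hence $\int_\Omega K(x,0)^2\nu(\dif x)\le C$.

\paragraph*{Large weights}
On $\Omega'$ we have $D'\le3R$. For large $L$, Lemma~\ref{lem:size}(c) gives
\[
\int_{\Omega'}\Gamma'_x(|z|>2L)\,\mu(\dif x)\le C\,\E'\min\{Y_\Omega,\Xi(|z|>L)\}.
\]
This tends to zero as $L\to\infty$, by \eqref{eq:Xitight} and \eqref{eq:T}. The quantity $\Gamma(|z|>2L)$ is at most twice the sum of the left side, $I(|z|>2L)$ and $\int_{D>R}D\,\dif\nu$. The last integral is at most $\mu(D>R)$, and $R$ may be taken arbitrarily large. So $\Gamma(|z|>L)\to0$.

\paragraph*{Gaussian modes and constants}
The proof of Lemma~\ref{lem:basic}(d) uses only \eqref{eq:hubs} and $\mu(D>1)\le C$. The Poisson part of $(U(k))_{k\ge1}$ has mean square norm at most $\int|\Gamma_x|\nu(\dif x)$ under $\Q$, so its norm is tight under $\PR$. By \eqref{eq:Xi} and \eqref{eq:Xitight}, the Gaussian vector $\big(\sum_{l\ge0}K(k,l)\beta_l(B)\big)_{k\ge1}$ then has tight norm. The fourth moment of this norm is at most three times the square of its second moment. The Paley--Zygmund inequality gives $\sum_{k\ge1,l\ge0}K(k,l)^2\le C$.

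We have shown that the family is tight once $K(0,0)$ and $J(0)$ are replaced by zero. By Lemma~\ref{lem:basic}(e), $\xi(A\times B)-K(0,0)$ and $\eta(B)-J(0)$ are tight. So these two numbers are bounded as well.
\end{proof}

\section{Proof of identifiability}\label{sec:ident}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
Let $(\xi,\eta)$ have the common law, and regard it as indexed by dyadic intervals. Let $Z^1$ and $Z^2$ be conditionally independent given $(\xi,\eta)$, with $(\xi,\eta,Z^s)$ distributed as the sample and the noise of $\cW^s$. Each of these two laws is invariant under finite permutations of the dyadic intervals of a given length. Hence so is the joint law. Put $A_a=[a,a+1)$, and let $Z_a^s$ be the noise $Z^s$ on $A_a$, shifted to the origin.

\paragraph*{The conditional laws agree}
Fix $t\in\R$ and let $f_{ab}=\exp(\ri t\xi(A_a\times A_b))$. Given $Z^s$, the variables $f_{ab}$ with $a<b$ are independent. Their means are $T_s(Z^s_a,Z^s_b)$, for a symmetric kernel $T_s$ of modulus at most one on a probability space. For $j\ge1$, average
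\[
f_{0c_1}\,\overline{f_{c_1c_2}}\,f_{c_2c_3}\cdots\overline{f_{c_{2j-1}c_{2j}}}\,f_{c_{2j}1}
\]
over distinct $c_1,\dots,c_{2j}\in\{2,\dots,N\}$. Given $Z^s_0$ and $Z_1^s$, terms with disjoint sets of indices are independent. So the average converges in $L^2$ to the kernel of $T_s(T_s^*T_s)^j$ at $(Z^s_0,Z^s_1)$. The average depends only on $\xi$, so these limits agree for $s=1,2$.

Since $\|T_s\|_\op\le1$, the operators $T_s\big(1-(1-T_s^*T_s)^k\big)$ converge to $T_s$ in Hilbert--Schmidt norm. They involve only the powers $j\ge1$. Therefore
\begin{equation}\label{eq:agree}
T_1(Z^1_0,Z^1_1)=T_2(Z^2_0,Z^2_1)\ \text{ for all rational }t,\qquad M^1_{A_0}(J^1)=M^2_{A_0}(J^2),
\end{equation}
almost surely. The second identity holds because both sides equal $\eta(A_0)$.

\paragraph*{A common noise}
Condition on the tail $\sigma$-field of the increments of $(Z^1,Z^2)$ at time infinity. By de Finetti's theorem at each dyadic level, almost every conditional law has stationary independent increments. By the law of large numbers, it gives each $Z^s$ its original law. Fix such a conditional law under which \eqref{eq:agree} holds.

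Apply the L\'evy--It\^o decomposition to finitely many Brownian motions and Poisson counts at a time. The Brownian motions of $Z^1$ and $Z^2$ are then jointly Gaussian and independent of the Poisson points. By Gram--Schmidt, both families arise from one sequence of independent Brownian motions through isometries $O_1$ and $O_2$. Merge Poisson points that occur at the same time, and pair unmatched points with $\partial$. This gives a Poisson process of intensity $\Lambda\otimes\mu$ with types in
\[
\Omega=\big((\Omega^1\cup\{\partial\})\times(\Omega^2\cup\{\partial\})\big)\setminus\{(\partial,\partial)\}.
\]
Pull $\cW^s$ back by $O_s$ and the projection onto coordinate $s$. The two pullbacks are driven by the same noise. By \eqref{eq:agree}, they give the same conditional law of $\xi(A_1\times A_0)$ given this noise, and the same variable $\eta(A_0)$.

\paragraph*{Reading off the data}
Take $A=A_1$, $B=A_0$ and $u=\1_B$. Given $Z_B$, consider the joint law of $\xi(A\times B)$, $\beta_k(A)$ and the number of points in $A\times F$, where $\mu(F)<\infty$. It is the same for both pullbacks. By \eqref{eq:Psi1} it is infinitely divisible. Its Gaussian covariance determines $U(k)$, and its L\'evy measure determines $\int_F\pi_x\,\mu(\dif x)$. Letting $F$ run through a countable generating ring, we see that $U(k)$ for $k\ge1$, $\Xi$, and $\pi_x$ for almost every $x$ agree for the two pullbacks.

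The kernel $\pi_x$ gives the joint law of $R_x$ with the noise on $B$, and this law is again infinitely divisible. In the same way it determines $K(x,k)$ for $k\ge1$, and $W(x,y)$ for almost every $y$. The law of $R_x$ then determines $S(x)$ and $b(x)$. Likewise, the joint law of $\eta(B)$ with the noise determines $J$ on $\Omega^+$. Now
\[
D(x)=b(x)^2+J(x)^2+|S(x)|+\sum_{k\ge1}K(x,k)^2+\int_\Omega W(x,y)(\tau^2)\,\mu(\dif y)
\]
is determined, and hence so are $H$, $K(x,0)$ and $J(0)$. Next, $U(k)$ determines $K(k,l)$ for $l\ge0$, and \eqref{eq:Xi} determines $I$. The remaining number $K(0,0)$ enters $\xi(A\times B)$ as an additive constant, so it agrees too.
\end{proof}

\section{Proofs of the applications}\label{sec:appl}

Let $(W,S,I)$ be a multigraphex as in \cite{BCDS}. Thus $W(x,y,\cdot)$ is the law of the number of edges between types $x,y\in\R_+$, and $W(x,x,\cdot)$ is the law of the number of loops. The numbers $S(x,r)$ and $I(r)$ are the intensities of pendant and isolated edges of multiplicity $r\ge1$.

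Take $\Omega=\R_+\times\{0,1,\dots\}$ with $\mu(\dif x,\{r\})=W(x,x,r)\dif x$. View $W(x,y,\cdot)$, $S(x,\cdot)$ and $I$ as measures on the integers, and put $J(x,r)=r$. Set
\[
d(x)=\int(1-W(x,y,0))\,\dif y+\sum_{r\ge1}S(x,r),\qquad H=(d^2+d+J^2-1)_+ .
\]
Take no Gaussian modes, and let $K=K_{\tau^2}$ and $J(0)=\int_\Omega J\,\dif\nu$. Then $b=d$, so Definition~\ref{def:graphex}(b) holds. By the local finiteness conditions of \cite{BCDS} and by \cite[Proposition 2.4]{BCCL}, the set $\{d>1/2\}\cup\{J\ge1\}$ has finite measure, and the edge and star intensities are integrable on its complement. This gives Definition~\ref{def:graphex}(a). The compensators in Definition~\ref{def:process} cancel, so $\xi$ and $\eta$ count the edges and loops of the multigraphex process.

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
On $[0,t)$, the sample is obtained by giving the vertices of $\mathrm{GP}_t$ independent uniform labels. So convergence of $\mathrm{GP}_t$ for all $t$ implies sampling convergence.

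Conversely, assume sampling convergence. The number of vertices of $\mathrm{GP}_t$ is then tight. Cut $[0,t)$ into $k$ equal cells. The counts of edges and loops in these cells converge in total variation. They determine $\mathrm{GP}_t$ unless two vertices share a cell, which has uniformly small probability for large $k$. So $\mathrm{GP}_t$ converges. Now apply Theorems~\ref{thm:main} and~\ref{thm:ident}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sheet}]
The stated limit is generated by the L\'evy graphex with $\Omega=\emptyset$, $K=q\,e_0\otimes e_0$, $J=0$ and $\Gamma=2I$. Convergence to it in $\Delta$ immediately gives all the conditions except $\mu_n(D_n>1)\to0$. Lemma~\ref{lem:basic}(a) and Chebyshev's inequality then give $\nu_n(D_n>1)\to0$, and tightness gives the same for $\mu_n$.

Conversely, the conditions imply tightness and $\|H_n\|\to0$. Let $|\chi|\le1$. Use Schur's test on $\{x:|\Gamma_x|\le\eps\}$, and the Hilbert--Schmidt norm for the remaining pairs. This gives
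\[
\|\Pi K_{\chi\tau^2}\Pi\|_\op\le\eps+\Big(\frac2\eps\int|\Gamma_x|^2\nu(\dif x)\Big)^{1/2}.
\]
So $\|K_f-K_f(0,0)\,e_0\otimes e_0\|_\op\to0$ uniformly over unit test functions. The numbers $K_f(0,0)$ converge uniformly to their required limits. Lemma~\ref{lem:basic}(c) now gives convergence in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Omit the index $n$, assume that $\lambda\ge1$, and let $x(v)=d_v/\sqrt\ell$. The variable $Y_n=\sum_{\theta_i<1}x(v_i)-\lambda$ has drift $-\int(x-1)_+\dif\rho$ and Khintchine measure $\tau^2\rho$. By Fact~\ref{fact:id}, the condition in the theorem says that $Y_n$ converges in law.

We have $D=x^2+x/\lambda$. Put $m=\int x\,\dif(\mu-\nu)$ and $r(v)=\int K(v,u)(\mu-\nu)(\dif u)$. Then
\[
0\le r\le\frac{\mu(D>1)}{\lambda},\qquad\int r\,\dif\mu=m,\qquad K(v,0)=x(v)-r(v),\qquad K(0,0)=-2m+\int r\,\dif(\mu-\nu).
\]
Also, $\Gamma=(1+K(0,0)/\lambda)\,\delta_{1/\lambda}$.

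If $Y_n$ converges, then $\mu(D>1)$, $m$ and $\int\min\{x,x^2\}\dif\mu$ are bounded, and the formulas above show that the sequence is tight. Suppose instead that the samples converge. The sequence is then tight by Theorem~\ref{thm:compact}. The formulas bound first $m$, then $\|r\|$ and $\|x\|$, and hence $\int\min\{x,x^2\}\dif\mu$.

In either case $\|r\|\to0$, $\|\Pi K_{\tau^2}e_0\|\le\|x\|/\lambda\to0$ and $\Gamma\to\delta_0$. Splitting at $x=\eps$ as in the previous proof gives
\[
\|\Pi K\Pi\|_\op\le\eps+\Big(\frac2\lambda\int_{x>\eps}x\,\dif\mu\Big)^{1/2},
\]
so this norm also tends to zero. Every limit point therefore has $W=\delta_0$, $S=0$, $I=\delta_0/2$, $J=0$ and $K=y\otimes e_0+e_0\otimes y$, where $y=Ke_0-\frac12K(0,0)e_0$. Its sample has the stated form with $Y=M(y)$.

For finite $n$, the corresponding vector $y$ equals $x-me_0$ up to $o(1)$ in norm, and $M_{[0,1)}(x-me_0)=Y_n$. By the definition of $\Delta$ and Lemma~\ref{lem:basic}(c), $Y_n$ converges in law to $Y([0,1))$ along every $\Delta$-convergent subsequence. Both implications now follow from Theorem~\ref{thm:main}.
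\end{proof}

\appendix
\section{Infinitely divisible laws and multiple integrals}\label{app}

\begin{fact}[{\cite[Theorem 8.7]{Sato}}]\label{fact:id}
Infinitely divisible laws on $\R$ converge weakly if and only if their drifts converge and their Khintchine measures converge weakly. Consequently, a family is tight if and only if the drifts are bounded and the Khintchine measures are bounded and tight. On $\R^s$, weak convergence implies vague convergence of the L\'evy measures on $\R^s\setminus\{0\}$.
\end{fact}

\begin{lemma}\label{lem:size}
Let $X$ have drift $b$ and Khintchine measure $S$. There are absolute constants $c,c_0>0$ such that the following hold.
\begin{enumerate}[(a)]
\item $\E\tau(X)^2\ge c\min\{1,b^2+|S|\}$.
\item If $L\ge1$ and $\PR(|X|>L)\le c_0$, then $b^2+|S|\le C_L$.
\item If $b^2+|S|\le R$ and $L\ge C_R$, then $S(|z|>2L)\le C_R\,\PR(|X|>L)$.
\end{enumerate}
\end{lemma}

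\begin{proof}
(a) Let $\eps=\E\tau(X)^2$, and assume that $\eps\le1/4$. For $|u|\le1$ we have $|\E\e^{\ri uX}|\ge1-2\eps$, so $-\operatorname{Re}\psi_S(u)\le4\eps$. Averaging over $u$ gives $|S|\le C\eps$. Splitting the jumps as $\tau(z)+(z-\tau(z))$ gives $\E\tau(X-b)^2\le2|S|$. Hence $\tau(b)^2\le2\eps+4|S|$.

(b) Let $c_0=\min\{c,1\}/3$ and $L'=L/\sqrt{c_0}$. Then $\E\tau(X/L')^2\le2c_0<c$, so $X/L'$ has size at most one. Scaling back gives $|S|\le L'^2$ and $|b|\le L'+L'|S|$.

(c) With probability at least $\e^{-R}S(|z|>2L)$, there is exactly one jump of modulus above $1$, and its modulus exceeds $2L$. The rest of $X$ is independent of these jumps, and its mean and variance are bounded in terms of $R$. Chebyshev's inequality completes the proof.
\end{proof}

The following properties are standard; see \cite{Janson} for the Gaussian case and \cite{LP} for the Poisson case. For independent Gaussian and Poisson noises they follow by taking tensor products. Kernels are square integrable on powers of $\R_+\times\Omega^+$ with respect to $\Lambda\otimes\nu$.

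\begin{fact}\label{fact:chaos}
Under $\Q$ the following hold.
\begin{enumerate}[(a)]
\item Multiple integrals of different orders are orthogonal, and $\E|\cI_m(T)|^2\le m!\,\|T\|^2$.
\item If all pointwise products of $h,h_1,\dots,h_m$ are square integrable, then
\begin{align*}
\cI_1(h)\,\cI_m\Big(\bigotimes_ih_i\Big)={}&\cI_{m+1}\Big(h\otimes\bigotimes_ih_i\Big)+\sum_i\cI_m\Big(hh_i\1_\Omega\otimes\bigotimes_{j\ne i}h_j\Big)\\
&+\sum_i\Big(\int hh_i\Big)\,\cI_{m-1}\Big(\bigotimes_{j\ne i}h_j\Big).
\end{align*}
\item The map $k\mapsto\cE(k)$ is continuous in $L^2$. If $k\1_\Omega$ is supported on a set of finite measure, then
\[
\cE(k)=\exp\Big(\cI_1(k\1_\N)-\frac12\int k^2\1_\N-\int k\1_\Omega\Big)\prod_j\big(1+k(\theta_j,v_j)\big).
\]
\end{enumerate}
\end{fact}

\end{document}
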